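# A structure-independent test for new physics in $B^+\to f_0(980)K^+$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study CP violation in $B^\pm\to f_0(980)K^\pm$ without factorization and without a quark model of the $f_0$. U-spin and CKM unitarity imply that a determinant of $b\to s$ amplitudes is equal and opposite to a determinant of $b\to d$ amplitudes containing the same $f_0$. The scalar mixing angle and the CKM parameters drop out. The identity gives a sharp standard model bound on the direct asymmetry and the CP-violating phase together, in terms of four branching ratios. For $\rho^0K^+$ and $f_2(1270)K^+$, the bound reproduces the size of the CP violation recently observed by LHCb. For $f_0K^+$, the asymmetry and phase can differ from those of $K^{*0}\pi^+$ by at most $0.45$ and $26^\circ$, or by $0.19$ and $11^\circ$ if two tree-free amplitudes are aligned. For every strong phase, the CP-violating part of a new $b\to s\bar ss$ amplitude is then below 40% (27% with alignment) of the observed amplitude. We apply this limit to R-parity violating supersymmetry.

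## I. Introduction

Hadronic $b\to s$ penguin decays are sensitive to new CP-violating phases, but their interpretation requires a reliable standard model (SM) expectation. The modes $B\to f_0(980)K$ are especially useful for scalar interactions, because a scalar density creates the $f_0$ directly.

LHCb has recently completed an amplitude analysis of $B^\pm\to K^\pm\pi^+\pi^-$ [1]. Its isobar fit gives the direct asymmetries, and the difference between the $B^-$ and $B^+$ phases of $f_0K$ relative to $K^*(892)\pi$:

$$
\begin{aligned}
A_{f_0K}&=-0.054\pm0.017\pm0.015,\\
A_{K^*\pi}&=-0.038\pm0.010\pm0.018,\\
\phi_{f_0K}-\phi_{K^*\pi}&=(3.1\pm4.8\pm6.6)^\circ .
\end{aligned}\tag{1}
$$

The branching ratios, including $f_0\to\pi^+\pi^-$, are [2,3]

$$
\mathcal B(K^+f_0)=(9.4^{+1.0}_{-1.2})\times10^{-6},\qquad
\mathcal B(\pi^+f_0)<1.5\times10^{-6}\quad(90\%\ {\rm CL}).\tag{2}
$$

For the neutral mode the averages are [4]

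$$
-S_{f_0K_S}=0.69^{+0.10}_{-0.12},\qquad C_{f_0K_S}=0.14\pm0.12 .\tag{3}
$$

The nature of the $f_0$ remains unsettled. Two-quark, four-quark and $K\bar K$ descriptions are all in use, and the singlet-octet mixing depends on which is chosen. A test of the SM in these decays should therefore avoid this choice.

Giri, Mawlong and Mohanta [5] used generalized factorization and a $q\bar q$ state with mixing angle $138^\circ$. They obtained a SM asymmetry of a few percent, and found that R-parity violating (RPV) supersymmetry could raise it to about 80%. The QCD factorization predictions [6,7] also assume a $q\bar q$ state, while three-body treatments [8] fit production parameters to the data.

Equation (1) rules out an 80% asymmetry. A small asymmetry does not rule out a large new amplitude, however, since the asymmetry vanishes with the strong phase difference. The measured phase closes this gap, provided its SM range is known.

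Flavor symmetry offers a way to find that range. U-spin relates the CP rate differences of $b\to s$ and $b\to d$ decays [9,10]. It also bounds the CKM-suppressed amplitudes of modes such as $\phi K$ and $\eta'K$ by $b\to d$ rates [11,12]. For the $f_0$, these methods require its mixing angle and the amplitudes of its flavor partners.

In this paper we combine the CKM identity behind Ref. [9] with the idea of Ref. [11], and apply them to the interference of two resonances. A suitable choice of the second resonance removes the mixing angle exactly. To our knowledge, the resulting identity is new, and it gives the first SM bound for $B^+\to f_0K^+$ that uses neither factorization nor a quark model.

Section II derives the identity. Section III turns it into bounds on the CP parameters and compares them with data. Section IV treats the RPV model, and Section V concludes.

## II. Standard model contribution

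After the top-quark CKM factor is eliminated by unitarity, the Hamiltonian for $\bar b\to\bar q$, with $q=d,s$, reads

$$
H^q=\lambda_c^{q*}H_c^q+\lambda_u^{q*}H_u^q,\qquad \lambda_p^q=V_{pb}V_{pq}^* .\tag{4}
$$

Here $H_p^q$ contains the current-current operators of flavor $p$ and all the QCD, electroweak and dipole penguin operators. For each $p$, the pair $(H_p^d,H_p^s)$ is a U-spin doublet.

Let $a_f$ be the amplitude for $B\to f$ and $\bar a_f$ that of the CP-conjugate decay, normalized so that their squared moduli are branching ratios. The strangeness of $f$ determines $q$. Since the strong interaction conserves CP,

$$
\psi(f)\equiv\begin{pmatrix}a_f\\ \bar a_f\end{pmatrix}=M_q\,h(f),\qquad
M_q=\begin{pmatrix}\lambda_c^{q*}&\lambda_u^{q*}\\ \lambda_c^{q}&\lambda_u^{q}\end{pmatrix},\qquad
h(f)=\begin{pmatrix}\langle f|H_c^q|B\rangle\\ \langle f|H_u^q|B\rangle\end{pmatrix}.\tag{5}
$$

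The vector $h(f)$ includes all annihilation and rescattering effects, and we leave it arbitrary.

One has $\det M_q=2i\,{\rm Im}(V_{cb}^*V_{ub}V_{cq}V_{uq}^*)$. The product in parentheses sums to zero over $q=d,s,b$, and it is real for $q=b$. Hence

$$
\det M_s=-\det M_d\neq0 .\tag{6}
$$

For two modes with the same $q$, define

$$
W(f,g)=\tfrac12\,(a_f\bar a_g-\bar a_fa_g)=\tfrac12\det M_q\,\det[h(f),h(g)] .\tag{7}
$$

We now need two consequences of U-spin. Let $L$ be the generator that acts as $\bar s\to\bar d$, $d\to-s$. Its adjoint annihilates $B^+$ and $B^0$ and satisfies $[L^\dagger,H_p^d]=H_p^s$. Thus $H_p^s|B\rangle=L^\dagger H_p^d|B\rangle$, which gives

$$
\langle f|H_p^s|B\rangle=\langle Lf|H_p^d|B\rangle .\tag{8}
$$

Let $X$ be any neutral nonstrange meson. Write $LX=k\bar\kappa$, where $\bar\kappa$ is a normalized state of strangeness $-1$. The generator acts additively on the two final mesons, and $LK^+=\pi^+$. Equation (8) therefore yields

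$$
h(K^+X)=h(\pi^+X)+k\,h(K^+\bar\kappa).\tag{9}
$$

For example, $X=x_u\,u\bar u+x_d\,d\bar d+x_s\,s\bar s$ has $k=x_s-x_d$ and $\bar\kappa=s\bar d$. For any isoscalar mixture of SU(3) singlets and octets, $|k|^2$ is $3/2$ times the octet probability. Equation (9) itself requires no assumption about $X$.

Next, let $R$ be a neutral meson of strangeness $+1$, and let $\bar R$ be its image under $d\leftrightarrow s$. For the usual nonets, $\bar R$ is the antiparticle of $R$. Since $B^+$ is a U-spin singlet, a suitable choice of the sign of $\bar R$ gives

$$
h(\pi^+R)=h(K^+\bar R).\tag{10}
$$

Inserting Eqs. (9) and (10) in Eq. (7), and then using Eq. (6), we obtain

$$
\begin{aligned}
W(K^+X,\pi^+R)&=\tfrac12\det M_s\,\det\big[h(\pi^+X)+k\,h(K^+\bar\kappa),\,h(K^+\bar R)\big]\\
&=-W(\pi^+X,K^+\bar R)-k\,W(K^+\bar\kappa,K^+\bar R).
\end{aligned}\tag{11}
$$

For $R=\kappa$, the last determinant has two equal columns and vanishes. This leaves our main result:

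$$
\boxed{\,W(K^+X,\pi^+\kappa)=-W(\pi^+X,K^+\bar\kappa)\,}\tag{12}
$$

It is exact in the U-spin limit. The same physical meson $X$ appears on both sides, and its flavor composition has dropped out together with $k$. The last term of Eq. (11) also vanishes for any $R$ with $h(\pi^+R)\propto h(\pi^+\kappa)$. We call such a reference mode *aligned*.

Two kinds of symmetry breaking leave Eq. (12) intact. The first is any change in the size or phase of $k$, which matters because the light scalars are far from degenerate. The second is any CP-even factor attached to an individual final meson, because both sides contain the same four mesons. In particular, the poorly known fraction $\mathcal B(f_0\to\pi^+\pi^-)$ cancels.

Factorization gives an indication of the breaking that remains. For the color-allowed tree, the ratio of the two sides has modulus $f_KF_0^{B\pi}/(f_\pi F_0^{BK})\simeq1.19\times0.258/0.331=0.93$, with form factors from Ref. [13]. For the color-suppressed tree it is unity. We do not bound nonfactorizable breaking, but we test the relation against data below.

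## III. CP violation parameters

The observables of a mode are

$$
\mathcal B_f=\frac{|a_f|^2+|\bar a_f|^2}{2},\qquad
A_f=\frac{|\bar a_f|^2-|a_f|^2}{|\bar a_f|^2+|a_f|^2}\equiv\sin\chi_f,\qquad
\phi_f=\arg\frac{\bar a_f}{a_f}.\tag{13}
$$

The sign of $A_f$ follows Ref. [1] and is opposite to that of Ref. [5]. The difference $\phi_f-\phi_g$ is measurable when $f$ and $g$ interfere in one Dalitz plot.

Substituting $|a_f|^2=\mathcal B_f(1-A_f)$ and $|\bar a_f|^2=\mathcal B_f(1+A_f)$ in Eq. (7) gives

$$
|W(f,g)|=\sqrt{\mathcal B_f\mathcal B_g}\;\xi(f,g),\qquad
\xi^2=\sin^2\frac{\chi_f-\chi_g}{2}+\cos\chi_f\cos\chi_g\sin^2\frac{\phi_f-\phi_g}{2}.\tag{14}
$$

The Cauchy–Schwarz inequality implies $\xi\le1$. The single quantity $\xi$ controls both CP parameters:

$$
|A_f-A_g|\le2\xi,\qquad
\Big|\sin\frac{\phi_f-\phi_g}{2}\Big|\le\frac{\xi}{\sqrt{\cos\chi_f\cos\chi_g}} .\tag{15}
$$

Taking the modulus of Eq. (12), and using $\xi\le1$ on the $b\to d$ side, we find

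$$
\xi(K^+X,\pi^+\kappa)\le
\sqrt{\frac{\mathcal B(\pi^+X)\,\mathcal B(K^+\bar\kappa)}{\mathcal B(K^+X)\,\mathcal B(\pi^+\kappa)}} .\tag{16}
$$

This bound cannot be improved without information on $k$ or further observables. To see this, fix $h(K^+\bar\kappa)$ and the four branching ratios. Since $M_d$ is invertible, $\psi(\pi^+X)$ can be any vector of the prescribed length. Hence $W(\pi^+X,K^+\bar\kappa)$ takes every complex value of modulus up to $[\mathcal B(\pi^+X)\mathcal B(K^+\bar\kappa)]^{1/2}$.

By Eq. (12), this value fixes the component of $\psi(K^+X)$ orthogonal to $\psi(\pi^+\kappa)$. By Eq. (9), the parallel component can be chosen freely through $k$, without changing the other three modes. Every $\psi(K^+X)$ of the prescribed length that obeys Eq. (16) therefore occurs.

LHCb quotes phases relative to $R=K^*(892)^0$ and does not report one for the light scalar $\kappa$. For a general reference, Eq. (11) gives

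$$
\begin{gathered}
\xi(K^+X,\pi^+R)\le\sigma\equiv r\,(x+y),\\
r^2=\frac{\mathcal B(K^+\bar R)}{\mathcal B(\pi^+R)},\qquad
x^2=\frac{\mathcal B(\pi^+X)}{\mathcal B(K^+X)},\qquad
y^2=|k|^2\frac{\mathcal B(K^+\bar\kappa)}{\mathcal B(K^+X)} .
\end{gathered}\tag{17}
$$

The term $y$ is absent if $R$ is aligned.

For the numerical analysis we use the ratios [14] $\mathcal B(\pi KK)/\mathcal B(K\pi\pi)=0.0887\pm0.0054$ and $\mathcal B(\pi\pi\pi)/\mathcal B(K\pi\pi)=0.287\pm0.007$. The $K^*(892)$ fit fractions are $(12.17\pm0.53)\%$ in $K\pi\pi$ [1] and $(7.5\pm0.8)\%$ in $\pi KK$ [15]. They give

$$
r^2=0.055\pm0.007,\qquad r=0.234\pm0.015 .\tag{18}
$$

We first test Eq. (17) on the five resonances of nonzero spin common to the $K\pi\pi$ [1] and $\pi\pi\pi$ [16] isobar fits. For these, $x^2=0.287\,F_{\pi\pi\pi}/F_{K\pi\pi}$, where $F$ is the fit fraction. Errors are propagated linearly, without correlations.

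| $X$ | $A_{KX}$ | $\phi_{KX}-\phi_{K^*\pi}$ | $F_{K\pi\pi}$ (%) | $F_{\pi\pi\pi}$ (%) | measured $\xi$ | bound $rx$ |
|---|---|---|---|---|---|---|
| $\rho(770)^0$ | $0.28\pm0.04$ | $(-40\pm11)^\circ$ | $7.83\pm0.68$ | $55.5\pm2.6$ | $0.37\pm0.08$ | $0.33\pm0.03$ |
| $\omega$ | $0.01\pm0.17$ | $(-22\pm15)^\circ$ | $0.20\pm0.05$ | $0.50\pm0.06$ | $0.19\pm0.13$ | $0.20\pm0.03$ |
| $f_2(1270)$ | $-0.35\pm0.09$ | $(32\pm8)^\circ$ | $2.15\pm0.30$ | $9.0\pm1.5$ | $0.31\pm0.06$ | $0.26\pm0.03$ |
| $\rho(1450)^0$ | $-0.01\pm0.49$ | $(-37\pm19)^\circ$ | $1.2\pm1.0$ | $5.2\pm1.9$ | $0.32\pm0.16$ | $0.26\pm0.12$ |
| $\rho_3(1690)^0$ | $0.60\pm0.15$ | $(-45\pm33)^\circ$ | $0.41\pm0.11$ | $0.5\pm0.3$ | $0.48\pm0.17$ | $0.14\pm0.05$ |

For $\rho^0$ and $\omega$, the $K^*$ is the partner defined by Eq. (9), so Eq. (16) applies directly. The other rows also test alignment.

The first four rows saturate the bound within errors, and the last exceeds it by about two standard deviations. Saturation is expected if $\pi^+X$ is tree dominated and $K^+\bar K^{*0}$ is dominated by the top penguin, since then $\xi(\pi^+X,K^+\bar K^{*0})=\sin(\beta+\gamma)\simeq1$. Thus $b\to d$ rates alone account for the size of the CP violation in $\rho^0K^+$ and $f_2K^+$, at the present accuracy of about 25%.

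We now turn to $X=f_0(980)$. Equation (2) gives $x\le0.40$. To limit $y$, we allow any singlet-octet mixture, so that $|k|^2\le3/2$. We also assign to $\bar\kappa$ the entire $K\pi$ S wave of $B^+\to K^+K^-\pi^+$, which is about 37% of $5.2\times10^{-6}$ [2,15]. Isospin gives $\mathcal B(\bar\kappa\to K^-\pi^+)=2/3$ and $\mathcal B(f_0\to\pi^+\pi^-)\le2/3$. Hence $y^2\le\frac32\times1.93/9.4$, or $y\le0.56$.

Equations (15) and (17) then give the following SM limits, for central inputs and the 90% CL limit in Eq. (2):

$$
\begin{array}{l|ccc}
 &\sigma&|A_{f_0K}-A_{K^*\pi}|&|\phi_{f_0K}-\phi_{K^*\pi}|\\ \hline
\text{general}&0.22&\le0.45&\le26^\circ\\
\text{aligned}&0.093&\le0.19&\le11^\circ
\end{array}\tag{19}
$$

These numbers presume that the $f_0$ components of different Dalitz fits describe the same state. They carry no allowance for U-spin breaking.

We expect the second line to be the more realistic. Write $h=(P,U)^T$ and $\epsilon=|\lambda_u^s/\lambda_c^s|\simeq0.02$. To first order in $\epsilon$, Eq. (7) gives

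$$
\xi(\pi^+\kappa,\pi^+R)=\epsilon\sin\gamma\,\big|U_\kappa/P_\kappa-U_R/P_R\big| .
$$

Neither mode has a tree emission diagram, so both ratios should be near unity. The first line of Eq. (19) does not use this expectation.

For comparison, consider bounding each mode separately, in the manner of Ref. [11]. Take $\lambda_c^q$ real and put $o_f=(\bar a_f-a_f)/2$, so that $|o_f|\le\sqrt{\mathcal B_f}$. For equal $h$, Eq. (6) makes $|o_f|$ smaller in $b\to s$ than in $b\to d$ by the factor $\bar\lambda=|V_{cd}/V_{cs}|=0.23$.

Since $\xi(f,g)\le|o_f|/\sqrt{\mathcal B_f}+|o_g|/\sqrt{\mathcal B_g}$, this route gives $\xi\le\bar\lambda(x+y+r)=0.27$. The determinant removes the separate term for the reference mode and, with alignment, the term $y$ as well. The same argument gives $|\sin(\phi_{K^*\pi}/2)|\lesssim\bar\lambda r=0.054$, which we use below.

The data of Eq. (1) give $\xi=0.03$, in agreement with Eq. (19). For an upper limit, note that Eq. (14) implies $2\xi\le[(\Delta\chi)^2+(\Delta\phi)^2]^{1/2}$. The central point is $(\Delta\chi,\Delta\phi)=(-0.016,0.054)$, of length $0.056$.

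The two standard deviations are at most $0.043$ and $0.142$. Whatever the correlations, the error ellipse therefore has no semi-axis longer than $0.149$. With Gaussian errors we obtain

$$
\xi<\tfrac12\,(0.056+1.96\times0.149)=0.174\qquad(95\%\ {\rm CL}).\tag{20}
$$

The derivation also extends to $B^0\to K^0f_0$, because $LK^0=d\bar d-s\bar s=(\sqrt3\,\eta_8-\pi^0)/\sqrt2$. Equation (17) then holds with $K^+X$ replaced by $K^0f_0$, with $K^+\bar\kappa$ replaced by $K^0\bar\kappa$, and with

$$
x=\frac{\sqrt{3\mathcal B(\eta_8f_0)}+\sqrt{\mathcal B(\pi^0f_0)}}{\sqrt{2\mathcal B(K^0f_0)}} .\tag{21}
$$

This constrains $C=-A$ and $S=-\cos\chi\,\sin(2\beta-\phi)$. We know of no limit on $B^0\to\pi^0f_0$, so we do not evaluate it.

## IV. Contribution from the R-parity violating supersymmetric model

We take the superpotential $\lambda'_{ijk}L_iQ_jD_k^c$ and, as in Ref. [5], retain only the transition $b\to s\bar ss$. Sneutrino exchange generates

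$$
\begin{gathered}
H_{\rm NP}=-G_L(\bar s_Rb_L)(\bar s_Ls_R)-G_R(\bar s_Lb_R)(\bar s_Rs_L)+{\rm h.c.},\\
G_L=\sum_i\frac{\lambda'_{i32}\lambda'^{*}_{i22}}{m_{\tilde\nu_i}^2},\qquad
G_R=\sum_i\frac{\lambda'_{i22}\lambda'^{*}_{i23}}{m_{\tilde\nu_i}^2}.
\end{gathered}\tag{22}
$$

The two operators are parity images of each other, and $B$ and $f_0K$ have the same parity. Their matrix elements are therefore equal, and only $G=G_L+G_R=|G|e^{i\theta}$ enters. The new contribution to $\psi(K^+f_0)$ is

$$
N=n\,(e^{-i\theta},\,e^{i\theta})^T ,\tag{23}
$$

where the complex number $n$ contains an arbitrary strong phase.

These operators do not affect the $b\to d$ modes. They reach $\pi^+K^{*0}$ only through a closed strange-quark loop, which we neglect.

The vector $\psi(K^+f_0)-N$ obeys Eq. (11). Linearity of $W$ and the triangle inequality then give

$$
|W(N,\pi^+K^{*0})|\le\sqrt{\mathcal B(K^+f_0)\,\mathcal B(\pi^+K^{*0})}\;(\xi+\sigma).\tag{24}
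$$

Both $\xi$ and $\sigma$ are formed from measured quantities, so the SM rate for $K^+f_0$ is not needed.

Put $c=\cos\chi_{K^*\pi}$ and $\theta'=\theta-\phi_{K^*\pi}/2$. By the limit on $\phi_{K^*\pi}$ found above, $\theta'$ equals $\theta$ within about $3^\circ$, modulo $\pi$. Direct evaluation gives

$$
|W(N,\pi^+K^{*0})|^2=|n|^2\,\mathcal B(\pi^+K^{*0})\,\frac{1-c\cos2\theta'}{2}
\ \ge\ c\,|n|^2\,\mathcal B(\pi^+K^{*0})\sin^2\theta' .
$$

With $\sqrt c>0.998$ and Eqs. (19) and (20), we conclude that

$$
\nu\equiv\frac{|n\sin\theta'|}{\sqrt{\mathcal B(K^+f_0)}}\le\frac{\xi+\sigma}{\sqrt c}<
\begin{cases}0.40&\text{general},\\ 0.27&\text{aligned}.\end{cases}\tag{25}
$$

This holds for every strong phase, including those for which the new amplitude produces no direct asymmetry. It applies to any model whose contribution has the form of Eq. (23). By isospin, the same $N$ enters $B^0\to f_0K^0$.

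To convert Eq. (25) into a limit on couplings we need the new matrix element, and here we use factorization. The invariant amplitude has modulus $\eta|G|Y/4$, where

$$
Y=|\langle0|\bar ss|f_0\rangle|\,\frac{m_B^2-m_K^2}{m_b-m_s}\,F_0^{BK}(m_{f_0}^2),\qquad
\eta=\left[\frac{m_b(\mu)}{m_b(m_{\tilde\nu})}\right]^2 .\tag{26}
$$

The factor $\eta$ is the leading-logarithmic running of the scalar operator [17], without penguin mixing. It was not included in Ref. [5].

We take the other inputs from Ref. [5], at $\mu=2.1$ GeV: $|\langle0|\bar ss|f_0\rangle|=0.30\ {\rm GeV}^2$, $F_0^{BK}=0.34$, $m_b=4.88$ GeV, $m_s=0.122$ GeV and $\mathcal B(f_0\to\pi^+\pi^-)=0.53$. They give $Y=0.59\ {\rm GeV}^3$.

The measured rate in Eq. (2) corresponds to an invariant amplitude of $4.45\times10^{-8}$ GeV. Therefore $\nu=3.3\times10^6\,{\rm GeV}^2\,\eta\,|G\sin\theta'|$. For a single coupling product and $m_{\tilde\nu}=100$ GeV, we have $\eta\simeq3.0$ and

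$$
|\lambda'_{i32}\lambda'^{*}_{i22}\,\sin\theta'|<
\begin{cases}4.0\times10^{-4}&\text{general},\\ 2.7\times10^{-4}&\text{aligned}.\end{cases}\tag{27}
$$

For $m_{\tilde\nu}=1$ TeV, where $\eta\simeq4.1$, the limits are $0.03$ and $0.02$. Unlike Eq. (25), they depend on the nature of the $f_0$, varying inversely with $|\langle0|\bar ss|f_0\rangle|\sqrt{\mathcal B(f_0\to\pi^+\pi^-)}$. Unlike limits drawn from branching ratios [18], they need no assumption on the size of the SM amplitude or on its interference with the new one.

Reference [5] adopted the value $1.5\times10^{-3}$ proposed in Ref. [19]. For this value, Eq. (27) requires $|\sin\theta'|<0.27$, or $0.18$ with alignment. The weak phases $\pi/4$ and $\pi/2$, used there to display large effects, are excluded for all strong phases.

The neutral mode gives a comparable limit if one accepts the factorization prediction $-S-\sin2\beta\simeq0.03$ [6,7]. Equation (3) then places the deviation from the SM at $(\Delta\chi,\Delta\phi)\simeq(-0.14,0.06)$, with errors $(0.12,0.15)$. From this we estimate $\nu\lesssim0.2$. Equation (25) is numerically weaker than that estimate, but it does not depend on the factorization prediction or on the $q\bar q$ model behind it.

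## V. Conclusion

We have shown that U-spin and CKM unitarity give an exact relation, Eq. (12), between CP violation in $B^+\to K^+X$ and in $B^+\to\pi^+X$, whatever the structure of the neutral meson $X$. The resulting bound, Eq. (16), is sharp and constrains the direct asymmetry and the CP-violating phase together. It accounts for the size of the effects seen in $\rho^0K^+$ and $f_2K^+$.

For the $f_0(980)$, it provides a SM test that needs neither factorization nor a mixing angle. The LHCb data pass this test, and they limit CP-violating $b\to s\bar ss$ amplitudes for all strong phases. In the RPV model, the CP-violating part of the coupling must be about four to five times smaller than the value used in Ref. [5].

The numerical limits remain subject to nonfactorizable U-spin breaking and to the isobar definition of the $f_0$. Three measurements would improve them. A phase quoted relative to the light $K\pi$ scalar, together with its two rates, would remove the need for alignment. A tighter limit on $B^+\to\pi^+f_0$ would narrow the SM range as the square root of that limit. A limit on $B^0\to\pi^0f_0$ would allow the test to be extended to $S_{f_0K_S}$.
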